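\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Ps}{\mathbb{P}^{\ast}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\rat}{\trianglerighteq_{\mathrm{rat}}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\head}[1]{\bigskip\noindent\textsf{\textbf{#1.}} }
\newcommand{\stmt}[1]{\bigskip\noindent\textsc{#1.} }
\newcommand{\pf}{\smallskip\noindent\textsc{Proof.} }
\newcommand{\refitem}{\smallskip\noindent}

\begin{document}

\title{\textbf{Comparing Stochastic Rationality: A Direct Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Ok and Tserenjigmid (2023) rank stochastic choice functions by the
thresholds at which they induce rational choice correspondences, and they
characterize this ranking by the inclusion of certain unions of intervals. Their
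derivation imports a representation theorem and translates it twice. We give a
self-contained proof in three paragraphs, which uses neither that theorem nor an
intermediate system of axioms. It compares the normalized choice probability of an
option in a menu with the worst such probability the option gets against a single
member of the menu. The same comparison yields a shorter formula for the ranking.

\medskip

\noindent\textit{JEL Classification}: D01, D11, D81.
\end{abstract}

\section{Introduction}

A person who faces the same menu on several occasions need not make the same choice
each time. To ask if such a person maximizes a preference relation, one must first
decide which options are picked often enough to count as her choices. Fishburn
(1978) does this by means of a threshold $\lambda$: an option counts if its
probability is at least $\lambda$ times the largest probability in the menu. Ok and
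Tserenjigmid (2023), henceforth OT, turn this device into a method of comparison.
They regard a stochastic choice function $\PP$ as at least as rational as $\QQ$ if
every threshold that makes $\QQ$ a preference maximizer does the same for $\PP$.

The main theorem of OT, their Theorem 3.1, says that this happens exactly when
$\Lambda(\PP)\subseteq\Lambda(\QQ)$, where $\Lambda(\PP)$ is the union of three
families of intervals whose endpoints are read off the data. They reach it in three
stages. First, they quote a theorem of Ribeiro and Riella (2017) that characterizes
rational choice correspondences by three axioms. Second, they convert each axiom
into a stochastic one. Third, they match each stochastic axiom with a family of
intervals. A complete proof along these lines thus consists of a proof of the quoted
theorem and six equivalences.

The purpose of this note is to go from the definition of rationality to the
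intervals in one stage. At any threshold, the two-element menus leave only one
candidate for the strict preference. This candidate reproduces the choices precisely
when, for each option in each menu, two numbers fall on the same side of the
threshold. One chain of inequalities then accounts for two of the three families, in
both directions, and the third family records the failures of transitivity.

Section 2 collects the definitions, and Section 3 contains the proof. In Section 4
we draw three consequences. We find that $\Lambda(\PP)$ can be computed without
running over all pairs of nested menus, we recover the Ribeiro--Riella theorem as a
special case, and we describe the maximally rational stochastic choice functions.

\head{Related Literature}The idea of testing rationality against the relation
revealed by pairwise choices, the \textit{base relation}, is classical; see Sen
(1971) and Herzberger (1973). That the Chernoff and Condorcet conditions together
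amount to the maximization of this relation is also well known (Blair, Bordes, Kelly
and Suzumura (1976)). Our proof is a condensed form of this line of reasoning,
carried out on the choice probabilities themselves. It introduces no new principle
of revealed preference. The theorem of OT is elementary, and what we save is the
axiomatic machinery around it.

Schwartz (1976) characterizes the same class of correspondences by other axioms, and
Brandt and Dong (2022) give a recent proof of his result. We comment on that route
in Section 3.2. Martinetti, Montes, D\'{\i}az and De Baets (2018) study the
rationality of choice probabilities by passing to fuzzy choice functions, which is
close in spirit to our use of a numerical comparison. Masatlioglu and Vu (2026)
apply the rationality index of OT to a dual-system model. We are not aware of an
earlier proof of the theorem of OT other than their own.

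\section{Choice and Rationality}

Let $X$ be a nonempty finite set of options, and let $\XX$ be the family of its
nonempty subsets, which we call \textbf{menus}. The letters $S$ and $T$ always stand
for menus. We allow $x=y$ in the expression $\{x,y\}$, and we take the interval
$(a,b]$ to be empty when $a\geq b$.

\subsection{Deterministic Choice}

\noindent\textsf{\textbf{Preorders.}} A \textbf{preorder} is a reflexive and
transitive relation $\succsim$ on $X$. Its \textbf{strict part} is given by
$y\succ x$ iff $y\succsim x$ and not $x\succsim y$. The strict parts of preorders
are exactly the irreflexive and transitive relations. (Such a relation is
asymmetric, so it is the strict part of the preorder obtained by adding all pairs
$(x,x)$ to it.)

\head{Rational Correspondences}A \textbf{choice correspondence} $C$ assigns to each
menu $S$ a nonempty set $C(S)\subseteq S$. It is \textbf{rational} if some preorder,
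complete or not, has a strict part $\succ$ with
\[
C(S)=\{x\in S:\text{there is no }y\in S\text{ with }y\succ x\}
\qquad\text{for every }S.
\]
The preorder is then said to \textbf{rationalize} $C$.

\subsection{Stochastic Choice}

\noindent\textsf{\textbf{Thresholds.}} A \textbf{stochastic choice function} $\PP$
assigns to each menu $S$ a probability distribution $\PP(\cdot,S)$ on $S$. For
$x\in S$ and $\lambda\in(0,1]$, put
\[
\Ps(x,S):=\frac{\PP(x,S)}{\max_{w\in S}\PP(w,S)}
\qquad\text{and}\qquad
C_{\PP,\lambda}(S):=\{x\in S:\Ps(x,S)\geq\lambda\}.
\]
As $\Ps(\cdot,S)$ attains the value $1$ on $S$, the map $C_{\PP,\lambda}$ is a
choice correspondence.

\stmt{Definition}[OT] $\PP$ is \textbf{$\lambda$-rational} if $C_{\PP,\lambda}$ is
rational. We write $\PP\rat\QQ$ if, for each $\lambda\in(0,1]$, the
$\lambda$-rationality of $\QQ$ implies that of $\PP$.

\head{Pairwise Scores}We need one more piece of notation. The \textbf{pairwise
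score} of an option $x$ in a menu $S$ that contains it is
\[
m(x,S):=\min_{y\in S}\Ps(x,\{x,y\}).
\]
This number measures how $x$ fares against its toughest rival in $S$. Being a
minimum, it can only fall as the menu grows.

\section{Characterization of Comparative Rationality}

\subsection{The Main Theorem}

\noindent\textsf{\textbf{Three Sets of Thresholds.}} The Chernoff, Condorcet and
Stochastic Transitivity sets of OT are
\begin{align*}
\Ch(\PP)&:=\bigcup_{x\in S\subseteq T}\big(\Ps(x,S),\,\Ps(x,T)\big],\\
\Con(\PP)&:=\bigcup_{x\in S}\big(\Ps(x,S),\,m(x,S)\big],\\
\ST(\PP)&:=\bigcup_{x,y,z\in X}
\big(\max\{\Ps(y,\{x,y\}),\Ps(z,\{y,z\})\},\,\Ps(z,\{x,z\})\big],
\end{align*}
where the first two unions run over the menus as well as the options. We put
$\Lambda(\PP):=\Ch(\PP)\cup\Con(\PP)\cup\ST(\PP)$, which is a subset of $(0,1]$.

\stmt{Theorem 3.1}[Ok and Tserenjigmid, 2023] \textit{For any stochastic choice
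function $\PP$ and any $\lambda\in(0,1]$, $\PP$ is $\lambda$-rational iff
$\lambda\notin\Lambda(\PP)$. Hence, for any two stochastic choice functions,}
\[
\PP\rat\QQ\qquad\textit{if and only if}\qquad
\Lambda(\PP)\subseteq\Lambda(\QQ).
\]

\pf Write $y\succ_\lambda x$ when $\Ps(x,\{x,y\})<\lambda$, that is, when
$x\notin C_{\PP,\lambda}(\{x,y\})$. This relation is irreflexive, because
$\Ps(x,\{x\})=1$. The definition of rationality, applied to the menus $\{x,y\}$,
shows that a preorder can rationalize $C_{\PP,\lambda}$ only if its strict part is
$\succ_\lambda$. Moreover, no $y\in S$ has $y\succ_\lambda x$ iff
$m(x,S)\geq\lambda$. So $\PP$ is $\lambda$-rational iff $\succ_\lambda$ is
transitive and
\begin{equation}
\Ps(x,S)\geq\lambda\iff m(x,S)\geq\lambda
\qquad\text{for all }S\text{ and }x\in S. \label{same}
\end{equation}

The interval of $\ST(\PP)$ indexed by $(x,y,z)$ contains $\lambda$ iff
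$x\succ_\lambda y\succ_\lambda z$ but not $x\succ_\lambda z$. So $\succ_\lambda$ is
transitive iff $\lambda\notin\ST(\PP)$.

Finally, consider the chain
\begin{equation}
\Ps(x,T)\geq\lambda\ \overset{\text{(a)}}{\Longrightarrow}\
m(x,T)\geq\lambda\ \Longrightarrow\
m(x,S)\geq\lambda\ \overset{\text{(b)}}{\Longrightarrow}\
\Ps(x,S)\geq\lambda, \label{chain}
\end{equation}
where each arrow is read as a statement about all $x\in S\subseteq T$. The middle
arrow is always true, and (a) and (b) are the two halves of (\ref{same}). By
definition, $\lambda\notin\Con(\PP)$ is (b), while $\lambda\notin\Ch(\PP)$ is the
implication from the first term of the chain to the last. That implication follows
from (a) and (b), and it gives back (a) when we take $S=\{x,y\}$ for each $y\in T$.
So (\ref{same}) holds iff $\lambda\notin\Ch(\PP)\cup\Con(\PP)$. This proves the
first assertion, and the second follows by taking complements in $(0,1]$.
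$\blacksquare$

\subsection{Comments on the Proof}

\noindent\textsf{\textbf{Comparison with Earlier Routes.}} The argument above uses
only Section 2. The first two stages of the derivation in OT, namely the quoted
representation theorem (their Theorem 2.2) and its stochastic version (their Theorem
2.3), do not enter it. Nor is there a separate verification of the necessity and the
sufficiency of each axiom: the first two paragraphs consist of equivalences, and
(\ref{chain}) handles the Chernoff and Condorcet sets together. Both of those
theorems now come after the main one. The three stochastic axioms of OT are the
statements that $\lambda$ lies outside $\Ch(\PP)$, $\Con(\PP)$ and $\ST(\PP)$, so
their Theorem 2.3 is the first assertion of Theorem 3.1. Their Theorem 2.2 is
Corollary 4.2 below.

One could instead start from the theorem of Schwartz (1976). Brandt and Dong (2022)
derive it within a more general theory, by an argument that uses menu-dependent
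revealed preferences, repeated application of an expansion axiom, and an induction
along chains of dominating options. One would then still have to convert its axioms
into those that match the three families of intervals. None of these steps is needed
here.

\head{The Role of Finiteness}We have used the finiteness of menus, to define $\Ps$
and $m$, but not that of $X$. Theorem 3.1 therefore holds, with the same proof, when
$X$ is any nonempty set and $\XX$ consists of its nonempty finite subsets.

\section{Applications}

Nothing in this section is needed for Theorem 3.1.

\subsection{A Shorter Formula for $\Lambda(\PP)$}

Condition (\ref{same}) fails at $(x,S)$ exactly when $\lambda$ lies in
\[
J(x,S):=\big(\min\{\Ps(x,S),m(x,S)\},\ \max\{\Ps(x,S),m(x,S)\}\big].
\]
This interval is empty if $|S|\leq2$, for then $m(x,S)=\Ps(x,S)$. The last paragraph
of the proof of Theorem 3.1 thus gives:

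\stmt{Corollary 4.1}\textit{For any stochastic choice function $\PP$,}
\[
\Lambda(\PP)=\ST(\PP)\ \cup\bigcup_{|S|\geq3,\ x\in S}J(x,S).
\]

\medskip

With $n:=|X|$, the definitions of $\Ch(\PP)$ and $\Con(\PP)$ list
$n3^{n-1}+n2^{n-1}$ intervals. Corollary 4.1 replaces them by $n2^{n-1}-n^{2}$
intervals, one for each choice probability in a menu with three or more options.

\stmt{Example 4.1}Take the data of Example 2.1 of OT. Here $X=\{x,y,z\}$; in
pairwise choices, $x$ beats $y$ with probability $\frac45$, while $y$ beats $z$, and
$z$ beats $x$, with probability $\frac23$. The probabilities of $x,y,z$ in $X$ are
$\frac6{13},\frac1{13},\frac6{13}$. Then
\[
\Ps(\cdot,X)=(1,\tfrac16,1)\qquad\text{and}\qquad
m(\cdot,X)=(\tfrac12,\tfrac14,\tfrac12),
\]
so $J(x,X)=J(z,X)=(\frac12,1]$ and $J(y,X)=(\frac16,\frac14]$. The relation
$\succ_\lambda$ has at most one pair if $\lambda\leq\frac12$ and is a cycle
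otherwise, so $\ST(\PP)=(\frac12,1]$. Hence
$\Lambda(\PP)=(\frac16,\frac14]\cup(\frac12,1]$, as OT find.\footnote{OT report that
$\Ch(\PP)$ is empty in this example. It is in fact $(\frac12,1]$, as one sees from
$\Ps(x,\{x,z\})=\frac12$ and $\Ps(x,X)=1$. This does not affect $\Lambda(\PP)$.}
$\square$

\subsection{Deterministic Choice Revisited}

Any choice correspondence can be viewed as a stochastic choice function that
randomizes uniformly over the chosen options. Applied to such functions, Theorem 3.1
returns the result from which OT start.

\stmt{Corollary 4.2}[Ribeiro and Riella, 2017] \textit{A choice correspondence $C$
is rational iff it has the following three properties:}

\textit{a. (Chernoff) If $x\in S\subseteq T$ and $x\in C(T)$, then $x\in C(S)$;}

\textit{b. (Condorcet) If $x\in S$ and $x\in C(\{x,y\})$ for each $y\in S$, then
$x\in C(S)$;}

\textit{c. (No-Cycle) If $C(\{x,y\})=\{x\}$ and $C(\{y,z\})=\{y\}$, then
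$C(\{x,z\})=\{x\}$.}

\pf See Appendix.

\subsection{Maximal Rationality}

OT call $\PP$ \textbf{maximally rational} if $\PP\rat\QQ$ for all $\QQ$. They call
it \textbf{almost moderately s-transitive} if
\[
\PP(x,\{x,z\})\geq\min\{\PP(x,\{x,y\}),\PP(y,\{y,z\})\}
\]
whenever the right-hand side exceeds $\frac12$. (This is the partial stochastic
transitivity of Fishburn (1973).) Their Proposition 3.3 says that the first property
implies the second. Corollary 4.1 tells us what must be added to get the
converse.\footnote{Conditions under which all of the correspondences
$C_{\PP,\lambda}$ meet a given standard of rationality are the subject of Fishburn
(1978). We offer Proposition 4.3 as an illustration and claim no priority for it.}

\stmt{Proposition 4.3}\textit{$\PP$ is maximally rational iff it is almost
moderately s-transitive and $\Ps(x,S)=m(x,S)$ for all $S$ and $x\in S$.}

\pf See Appendix.

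\bigskip

In particular, a maximally rational $\PP$ satisfies
$\PP(x,S)=m(x,S)/\sum_{w\in S}m(w,S)$. Its pairwise choice probabilities therefore
determine its behavior in every menu.

\section{Conclusion}

A stochastic choice function can fail to be rational at a threshold in two ways.
Either its pairwise choices are intransitive at that threshold, or the threshold
separates the normalized probability of some option from its pairwise score. The
first case is described by $\ST(\PP)$, and the chain (\ref{chain}) shows that the
second is described by $\Ch(\PP)\cup\Con(\PP)$. This is all that the theorem of OT
requires. The argument does rely on having the pairwise choices at hand. When they
are missing, the data need not single out one candidate for the strict preference,
and the first step of the proof is no longer available.

\section*{Appendix: Proofs}

\noindent\textsc{Proof of Corollary 4.2.} Let $\PP(\cdot,S)$ be uniform on $C(S)$.
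Then $\Ps(x,S)$ is $1$ if $x\in C(S)$ and $0$ otherwise, so $C_{\PP,1}=C$. By
Theorem 3.1, $C$ is rational iff $1\notin\Lambda(\PP)$. An interval with endpoints
in $\{0,1\}$ contains $1$ iff it is $(0,1]$. Thus $1\in\Ch(\PP)$ iff the Chernoff
property fails, and $1\in\Con(\PP)$ iff the Condorcet property fails. Likewise,
$1\in\ST(\PP)$ iff some $x,y,z$ have $y\notin C(\{x,y\})$, $z\notin C(\{y,z\})$ and
$z\in C(\{x,z\})$. As choice sets are nonempty, these are exactly the triples of
distinct options that violate the No-Cycle property, and that property is automatic
when two of the options coincide. $\blacksquare$

\stmt{Proof of Proposition 4.3}If $\QQ$ is uniform on every menu, then
$\Lambda(\QQ)=\varnothing$. So, by Theorem 3.1, $\PP$ is maximally rational iff
$\Lambda(\PP)=\varnothing$. By Corollary 4.1, this means that $\Ps=m$ and
\begin{equation}
\Ps(z,\{x,z\})\leq\max\{\Ps(y,\{x,y\}),\Ps(z,\{y,z\})\} \label{tri}
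\end{equation}
for all $x,y,z\in X$. When two of the options coincide, the right-hand side of
(\ref{tri}) is $1$, and the requirement of almost moderate s-transitivity is
automatic as well. For distinct options, put $a:=\PP(x,\{x,y\})$,
$b:=\PP(y,\{y,z\})$ and $c:=\PP(x,\{x,z\})$. The map
$\varphi(t):=(1-t)/\max\{t,1-t\}$ equals $1$ on $[0,\frac12]$ and is strictly
decreasing on $[\frac12,1]$, and (\ref{tri}) reads
$\varphi(c)\leq\varphi(\min\{a,b\})$. This always holds if $\min\{a,b\}\leq\frac12$,
and otherwise it is equivalent to $c\geq\min\{a,b\}$. $\blacksquare$

\section*{References}

\refitem Blair, D., G. Bordes, J. Kelly, and K. Suzumura, Impossibility theorems
without collective rationality, \textit{J. Econ. Theory} 13 (1976), 361--379.

\refitem Brandt, F., and C. Dong, On locally rationalizable social choice functions,
arXiv:2204.05062, 2022.

\refitem Fishburn, P., Binary choice probabilities: On the varieties of stochastic
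transitivity, \textit{J. Math. Psych.} 10 (1973), 327--352.

\refitem Fishburn, P., Choice probabilities and choice functions, \textit{J. Math.
Psych.} 18 (1978), 205--219.

\refitem Herzberger, H., Ordinal preference and rational choice,
\textit{Econometrica} 41 (1973), 187--237.

\refitem Martinetti, D., S. Montes, S. D\'{\i}az, and B. De Baets, On a
correspondence between probabilistic and fuzzy choice functions, \textit{Fuzzy
Optim. Decis. Mak.} 17 (2018), 247--264.

\refitem Masatlioglu, Y., and T. P. Vu, Decision making under dual-system thinking,
arXiv:2605.27698, 2026.

\refitem Ok, E. A., and G. Tserenjigmid, Measuring stochastic rationality,
arXiv:2303.08202, 2023.

\refitem Ribeiro, M., and G. Riella, Regular preorders and behavioral indifference,
\textit{Theory Dec.} 82 (2017), 1--12.

\refitem Schwartz, T., Choice functions, ``rationality'' conditions, and variations
on the weak axiom of revealed preference, \textit{J. Econ. Theory} 13 (1976),
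414--427.

\refitem Sen, A., Choice functions and revealed preference, \textit{Rev. Econ.
Stud.} 38 (1971), 307--317.

\end{document}
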